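\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\def\N{\mathbb N}
\def\Pf{\mathcal P_{fin}}
\newcommand{\halg}{h_{alg}}
\newcommand{\Halg}{H_{alg}}
\numberwithin{equation}{section}

\title{A short proof of the addition theorem for amenable monoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Addition Theorem for the algebraic entropy of actions of locally monotileable monoids on abelian groups is due to Dikranjan, Fornasiero, Giordano Bruno and Salizzoni. We derive it from one inclusion between sumsets, without the relative counting function on which the earlier algebraic proofs are built. The inclusion holds for covers as well as for tilings. One averaging argument therefore extends the proof to every cancellative right amenable monoid, with no use of quasi-tilings, Ore localization or Pontryagin duality.
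\end{abstract}

\noindent{\footnotesize 2020 Mathematics Subject Classification: {\sl Primary 20K30, 20M20; Secondary 37B40, 43A07.}}

\noindent{\footnotesize Keywords: {\sl algebraic entropy, Addition Theorem, amenable monoid, locally monotileable monoid, sumset, random cover.}}

\tableofcontents

\section{Introduction}

The algebraic entropy of an endomorphism of an abelian group goes back to a closing remark of Adler, Konheim and McAndrew \cite{AKM}. Its theory was built by M.~D.~Weiss \cite{W} and Peters \cite{P}, and later in \cite{DGSZ} for torsion groups and in \cite{DGB} for all abelian groups. Dikranjan, Fornasiero and Giordano Bruno \cite{DFG} then passed from one endomorphism to a monoid of endomorphisms, in the following way.

Consider a left action $S\overset{\alpha}{\curvearrowright}A$ of a cancellative right amenable monoid $S$ by endomorphisms of an abelian group $A$, and a right F\o lner net $(F_i)_{i\in I}$ of $S$. To non-empty finite sets $X\subseteq A$ and $F\subseteq S$ one attaches the \emph{trajectory}
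$$T_F(\alpha,X)=\sum_{s\in F}\alpha(s)(X).$$
The \emph{algebraic entropy} $\halg(\alpha)$ is defined by
$$\Halg(\alpha,X)=\lim_{i\in I}\frac{\log|T_{F_i}(\alpha,X)|}{|F_i|},\qquad \halg(\alpha)=\sup_X\Halg(\alpha,X).$$
All right F\o lner nets give the same limit. This is usually deduced from \cite[Theorem~1.1]{CCK}, and it is also a by-product of our argument (see Remark~\ref{limit}).

\medskip
The central property of $\halg$ is its additivity on short exact sequences. It was obtained for $S=\N$ in \cite{DGSZ,DGB} and for torsion $A$ in \cite{DFG}. For countable amenable groups acting on countable abelian groups it follows, through duality, from Li's addition formula for the topological entropy \cite{Li,KL}. Dikranjan, Fornasiero, Giordano Bruno and Salizzoni \cite{DFGS} found an algebraic proof under the tiling hypothesis recalled in Definition~\ref{lm}.

\begin{theorem}[Addition Theorem \cite{DFGS}]\label{AT}
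Suppose that a locally monotileable cancellative right amenable monoid $S$ acts on the left by endomorphisms of an abelian group $A$, through $\alpha$. For every $\alpha$-invariant subgroup $B\leq A$, the induced actions $\alpha_B$ on $B$ and $\alpha_{A/B}$ on $A/B$ satisfy
\begin{equation}\label{formula}
\halg(\alpha)=\halg(\alpha_{A/B})+\halg(\alpha_B).
\end{equation}
\end{theorem}

\begin{definition}[See \cite{Weiss,DFGS}]\label{lm}
A set $D\subseteq S$ is a \emph{monotile} of $F\subseteq S$ when $F$ is a disjoint union of left translates $cD$ with $c\in S$. A countable monoid is \emph{locally monotileable} when it has a right F\o lner sequence $(F_n)_{n\in\N}$ that starts with $F_0=\{1\}$ and in which each term is a monotile of the next.
\end{definition}

It is not known whether all countable amenable groups have this property (see \cite{CMR} for recent progress). Nevertheless, Dikranjan, Giordano Bruno and Virili \cite{DGV} showed that the hypothesis is superfluous.

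\begin{theorem}[See \cite{DGV}]\label{ATgen}
Formula \eqref{formula} holds for every cancellative right amenable monoid $S$.
\end{theorem}

The proof of Theorem~\ref{AT} in \cite{DFGS} is organized around a function of two variables $\ell(X,Y)$, which measures how many translates of $Y$ are needed to cover $X$. A calculus for this function is developed, its values are compared with cardinalities in $A/B$, and its normalized values on trajectories are shown to decrease along the F\o lner sequence. Bai and Liang \cite{BL} have recently axiomatized such bivariant functions, obtaining an algebraic proof of \eqref{formula} for all amenable groups. The proof of Theorem~\ref{ATgen} in \cite{DGV} takes another route. It replaces $S$ by its group of fractions, establishes the addition formula for the topological entropy by means of quasi-tilings, and comes back through Pontryagin duality. The purpose of this paper is to give simpler proofs of both theorems.

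\medskip
In Section~\ref{AT-sec} we prove Theorem~\ref{AT}, with no function of two variables and no monotonicity along the F\o lner sequence. We cover a large set $F$ by translates of small sets and, on each small set, replace the trajectory by representatives modulo $B$. The resulting errors add up inside a single trajectory in $B$ (Lemma~\ref{key}), and it only remains to count. From \cite{DFGS} we keep the plan of transporting an estimate from one tile to a large F\o lner set, the choice of the set $Y$ in Lemma~\ref{key}, and the easy inequality of Lemma~\ref{easy}.

\medskip
In Section~\ref{gen-sec}, which is not needed for Theorem~\ref{AT}, we prove Theorem~\ref{ATgen}. The small sets in Lemma~\ref{key} may overlap and may have different shapes, so all we need is a cover of low cost. We show that any cover that is too expensive is improved by adding a few large sets at random and discarding the small sets that they absorb. Working on many scales, each responsible for a small proportion of $F$, is the idea of Ornstein and Weiss \cite{OW}, and random centres were used in amenable groups by Lindenstrauss \cite{Lin}. A self-improving inequality similar to \eqref{absorb} below appears in the work of Qu, Liang and Zhang on mean dimension \cite[proof of Theorem~1.4]{QLZ}. No result of these papers is used in our proofs.

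\subsubsection*{Notation and terminology}

We write $\ell(W)=\log|W|$ for a non-empty finite set $W$. The non-empty finite subsets of $S$ form the family $\Pf(S)$, and the finite subsets of $A$ that contain $0$ form the family $\Pf^0(A)$. Adding $0$ to $X$ can only enlarge its trajectories, so the supremum defining $\halg(\alpha)$ may be taken over $X\in\Pf^0(A)$.

Right amenability of the cancellative monoid $S$ means that it has a \emph{right F\o lner net}: a net $(F_i)_{i\in I}$ in $\Pf(S)$ with $|F_is\setminus F_i|=o(|F_i|)$ for each $s\in S$. Since $|F_is|=|F_i|$, we then have
\begin{equation}\label{folner}
|F_i\setminus F_is|=|F_is\setminus F_i|=o(|F_i|)\quad\text{for each } s\in S.
\end{equation}

From now on $S$ is a cancellative right amenable monoid, $S\overset{\alpha}{\curvearrowright}A$ is a left action, $B$ is an invariant subgroup and $\pi\colon A\to A/B$ is the quotient map. We abbreviate $\alpha(s)(X)$ to $sX$ and $T_F(\alpha,X)$ to $T_F(X)$, and do the same for $\alpha_B$ and $\alpha_{A/B}$. By convention $T_\emptyset(X)=\{0\}$.

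\section{Addition Theorem}\label{AT-sec}

\subsection{Properties of the trajectories}

Let $X,Y\in\Pf^0(A)$, let $c\in S$, and let $F,D,D_1,\dots,D_k$ be finite subsets of $S$. From the definition, and from left cancellation for the third equality,
\begin{equation}\label{T1}
T_F(X+Y)=T_F(X)+T_F(Y),\qquad \pi(T_F(X))=T_F(\pi(X)),\qquad T_{cD}(X)=c\,T_D(X).
\end{equation}
As $0\in X$, any unwanted summand may be taken to be $0$. Hence
\begin{equation}\label{T2}
F\subseteq D_1\cup\dots\cup D_k\quad\Longrightarrow\quad T_F(X)\subseteq T_{D_1}(X)+\dots+T_{D_k}(X).
\end{equation}
Covering $F$ by $D$ and singletons, we get in particular
\begin{equation}\label{T3}
\ell(T_F(X))\leq\ell(T_D(X))+|F\setminus D|\,\ell(X).
\end{equation}

\begin{lemma}\label{easy}
The inequality $\halg(\alpha)\geq\halg(\alpha_{A/B})+\halg(\alpha_B)$ holds.
\end{lemma}
\begin{proof}
Take $X\in\Pf^0(A)$, $Y\in\Pf^0(B)$ and $F\in\Pf(S)$. In each coset of $B$ that meets $T_F(X)$, the set $T_F(X)+T_F(Y)$ contains a translate of $T_F(Y)$. By \eqref{T1}, this gives
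$$\ell(T_F(X+Y))\geq\ell(T_F(\pi(X)))+\ell(T_F(Y)).$$
Divide by $|F|$, pass to the limit along a right F\o lner net, and take the supremum over $X$ and $Y$.
\end{proof}

The opposite inequality comes from the next lemma. Note that $Y$ depends on neither $F$ nor the cover.

\begin{lemma}\label{key}
For $X\in\Pf^0(A)$ and $U\in\Pf(S)$, put $Y=B\cap(T_U(X)-T_U(X))\in\Pf^0(B)$. If $F,C\in\Pf(S)$ and $F\subseteq\bigcup_{c\in C}cD_c$ with all $D_c\subseteq U$, then
$$\ell(T_F(X))\leq\sum_{c\in C}\ell(T_{D_c}(\pi(X)))+\ell(T_C(Y)).$$
\end{lemma}
\begin{proof}
Choose $Z_c\subseteq T_{D_c}(X)$ with exactly one point in each coset of $B$ that meets $T_{D_c}(X)$, so that $|Z_c|=|T_{D_c}(\pi(X))|$. Two points of $T_{D_c}(X)\subseteq T_U(X)$ in the same coset differ by an element of $Y$. Thus $T_{D_c}(X)\subseteq Z_c+Y$, and \eqref{T2} and \eqref{T1} yield
$$T_F(X)\subseteq\sum_{c\in C}c\,T_{D_c}(X)\subseteq\sum_{c\in C}cZ_c+T_C(Y).$$
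The last set has at most $|T_C(Y)|\prod_{c\in C}|Z_c|$ elements.
\end{proof}

\subsection{Proof of the Addition Theorem}

\begin{proof}[\bf Proof of Theorem~\ref{AT}]
Let $(F_n)_{n\in\N}$ be as in Definition~\ref{lm}. Fix $X\in\Pf^0(A)$ and $m\in\N$, and let $Y$ be given by Lemma~\ref{key} for $U=F_m$. By induction and left cancellation, for every $n\geq m$ we can write
$$F_n=\bigsqcup_{c\in C_n}cF_m,\qquad |C_n|=|F_n|/|F_m|.$$
Lemma~\ref{key}, with every $D_c=F_m$, and \eqref{T3} give
\begin{equation}\label{count}
\ell(T_{F_n}(X))\leq\frac{|F_n|}{|F_m|}\,\ell(T_{F_m}(\pi(X)))+\ell(T_{F_n}(Y))+|C_n\setminus F_n|\,\ell(Y).
\end{equation}
For a fixed $t\in F_m$, the map $c\mapsto ct$ sends $C_n\setminus F_n$ injectively into $F_n\setminus F_nt$. So the last term is $o(|F_n|)$ by \eqref{folner}. Dividing by $|F_n|$ and letting $n\to\infty$, we find
$$\Halg(\alpha,X)\leq\frac{\ell(T_{F_m}(\pi(X)))}{|F_m|}+\Halg(\alpha_B,Y)\leq\frac{\ell(T_{F_m}(\pi(X)))}{|F_m|}+\halg(\alpha_B).$$
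Now let $m\to\infty$ and take the supremum over $X$. This gives $\halg(\alpha)\leq\halg(\alpha_{A/B})+\halg(\alpha_B)$, and Lemma~\ref{easy} gives equality.
\end{proof}

\begin{remark}
The last term of \eqref{count} vanishes when $1\in F_m$. That condition is not part of Definition~\ref{lm}, although the January 2020 version of \cite{DFGS} uses it tacitly, through the inclusion $Y\subseteq T_{F_M}(\alpha,Y)$. The proof above does not require it.
\end{remark}

\section{Arbitrary cancellative right amenable monoids}\label{gen-sec}

\subsection{The cost of a cover}

Fix a right F\o lner net $(F_i)_{i\in I}$ of $S$ and $X\in\Pf^0(A)$. For a finite set $D\subseteq S$ put
$$g(D)=\ell(T_D(\pi(X))).$$
Then $g(\emptyset)=0$, and by \eqref{T2} the function $g$ is increasing and satisfies $g(D\cup D')\leq g(D)+g(D')$.

\begin{definition}
Let $U,F\in\Pf(S)$ with $1\in U$. A \emph{$U$-cover} of $F$ is a family $(D_c)_{c\in F}$ of possibly empty subsets of $U$ such that $F\subseteq\bigcup_{c\in F}cD_c$. Its \emph{cost} is $\sum_{c\in F}g(D_c)$. We denote by $w(U,F)$ the least cost of a $U$-cover of $F$, and set
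$$w(U)=\limsup_{i\in I}\frac{w(U,F_i)}{|F_i|},\qquad w=\inf\{w(U)\colon 1\in U\in\Pf(S)\}.$$
\end{definition}

The cover with all $D_c=\{1\}$ shows that $0\leq w\leq w(U)\leq\ell(X)<\infty$.

\begin{lemma}\label{improve}
If $U,E\in\Pf(S)$, $1\in U$ and $0<p<1$, then
$$w(U\cup EU)\leq p\,g(EU)+(1-p)^{|E|}\,w(U).$$
\end{lemma}
\begin{proof}
Let $(D_c)_{c\in F}$ be a $U$-cover of least cost of a set $F\in\Pf(S)$. Given $R\subseteq F$, modify it in two steps: first replace $D_c$ by $\emptyset$ for every $c\in F\cap RE$, and then add $EU$ to the set indexed by $r$ for every $r\in R$. If $c\in rE$ with $r\in R$, then the discarded translate $cD_c$ lies in $rEU$. So the result is a $(U\cup EU)$-cover of $F$, and
\begin{equation}\label{newcost}
w(U\cup EU,F)\leq|R|\,g(EU)+\sum_{c\in F\setminus RE}g(D_c).
\end{equation}

Now let $R$ contain each point of $F$ independently with probability $p$. Suppose that $c\in F$ lies in $Ft$ for every $t\in E$, say $c=r_tt$ with $r_t\in F$. By left cancellation the $|E|$ points $r_t$ are distinct, so $c\notin RE$ with probability at most $(1-p)^{|E|}$. There are at most $\sum_{t\in E}|F\setminus Ft|$ other points $c\in F$, and each has $g(D_c)\leq g(U)$. Taking expectations in \eqref{newcost}, we obtain
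$$w(U\cup EU,F)\leq p\,|F|\,g(EU)+(1-p)^{|E|}\,w(U,F)+g(U)\sum_{t\in E}|F\setminus Ft|.$$
For $F=F_i$ the last term is $o(|F_i|)$ by \eqref{folner}. Divide by $|F_i|$ and take the upper limit.
\end{proof}

\begin{proposition}\label{cheap}
Every right F\o lner net $(E_j)_{j\in J}$ of $S$ satisfies $w\leq\liminf_{j\in J}g(E_j)/|E_j|$.
\end{proposition}
\begin{proof}
Call the right-hand side $h$. Fix $0<\delta<1$ and $U\in\Pf(S)$ with $1\in U$, and apply Lemma~\ref{improve} with $E=E_j$ and $p=\delta/|E_j|$. Since $(1-p)^{|E_j|}\leq e^{-\delta}\leq1/(1+\delta)$, we get
$$w\leq\delta\,\frac{g(E_jU)}{|E_j|}+\frac{w(U)}{1+\delta}.$$
By \eqref{T3} and \eqref{folner},
$$g(E_jU)\leq g(E_j)+\ell(X)\sum_{u\in U}|E_ju\setminus E_j|=g(E_j)+o(|E_j|).$$
So, taking first the lower limit in $j$ and then the infimum over $U$,
\begin{equation}\label{absorb}
w\leq\delta h+\frac{w}{1+\delta}.
\end{equation}
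As $w$ is finite, this says that $w\leq(1+\delta)h$. Let $\delta\to0$.
\end{proof}

\subsection{Proof of the general Addition Theorem}

\begin{proof}[\bf Proof of Theorem~\ref{ATgen}]
Let $X\in\Pf^0(A)$ and $1\in U\in\Pf(S)$, and let $Y$ be as in Lemma~\ref{key}. That lemma, applied with $C=F=F_i$ to a $U$-cover of least cost, gives
\begin{equation}\label{last}
\ell(T_{F_i}(X))\leq w(U,F_i)+\ell(T_{F_i}(Y)).
\end{equation}
Hence $\Halg(\alpha,X)\leq w(U)+\halg(\alpha_B)$. Taking the infimum over $U$ and using Proposition~\ref{cheap}, we conclude that
$$\Halg(\alpha,X)\leq w+\halg(\alpha_B)\leq\Halg(\alpha_{A/B},\pi(X))+\halg(\alpha_B).$$
Take the supremum over $X$ and combine with Lemma~\ref{easy}.
\end{proof}

\begin{remark}\label{limit}
Neither \eqref{last} nor Proposition~\ref{cheap} relies on the existence of the limit that defines $\Halg$, and together they prove it. Indeed, for $B=\{0\}$ we have $Y=\{0\}$, so any two right F\o lner nets satisfy
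$$\limsup_{i\in I}\frac{\ell(T_{F_i}(X))}{|F_i|}\leq w\leq\liminf_{j\in J}\frac{\ell(T_{E_j}(X))}{|E_j|}.$$
This covers all $X\in\Pf^0(A)$, and hence all non-empty finite $X$, because translating $X$ only translates its trajectories. Thus the paper does not depend even on \cite{CCK}.
\end{remark}

\end{document}
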